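\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CCC{\mathcal{C}}
\def\HHH{\mathcal{H}}
\def\LLL{\mathcal{L}}
\def\TTT{\mathcal{T}}
\def\area{\operatorname{Area}}
\def\sys{\operatorname{sys}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\hsum{\mathop{{\sum}'}}

\title{Markov's theorem for surfaces in hyperelliptic components\\
{\normalsize The bottom of the Lagrange spectrum via staircase moves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
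Boshernitzan and Delecroix showed that the Lagrange spectrum of translation surfaces of total cone angle $2\pi d$ begins at $d\sqrt5$. We determine what comes next in every hyperelliptic component with $d\geq2$, and in particular in genus two. The second value is $d\sqrt5+1$, and it is already an accumulation point, so Markov's discrete sequence collapses to a single term. In an arbitrary component we prove that $d\sqrt5+1$ is an accumulation point and that the first gap has length at least $\sqrt8-\sqrt5$, the best constant independent of the stratum. The proofs estimate the area needed to repeat a diagonal change.
\end{abstract}

\tableofcontents

\section{Introduction}
We first recall, in \S\ref{subsec:torus}, how the classical Lagrange spectrum begins. Its analogue for translation surfaces is defined in \S\ref{subsec:results}, where we state our results. Two applications are given in \S\ref{subsec:applications}, and earlier work is discussed in \S\ref{subsec:comparison}.

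\subsection{The Lagrange spectrum of the torus}\label{subsec:torus}
The Lagrange value of an irrational number with partial quotients $(a_n)$ is
\[
\limsup_{n\to\infty}\ \bigl(a_n+[0;a_{n+1},a_{n+2},\dots]+[0;a_{n-1},\dots,a_1]\bigr).
\]
The smallest value, $\sqrt5$, comes from the golden ratio $\phi=(1+\sqrt5)/2$, all of whose partial quotients are $1$. By Markov's theorem, the values below $3$ form an increasing sequence $\sqrt5,\sqrt8,\sqrt{221}/5,\dots$ which converges to $3$, see~\cite{CF}. The simplest way to disturb the golden expansion is to insert isolated digits $2$, further and further apart. This gives $\sqrt5+1$, which is larger than $3$. Markov's values are smaller because neighbouring digits $2$ compensate for each other. We will see that this compensation is a peculiarity of the torus.

\subsection{Lagrange spectra of translation surfaces}\label{subsec:results}
We follow the conventions of Delecroix and Ulcigrai~\cite{DU}. A translation surface $X$ has a finite non-empty set $\Sigma$ of singularities, among which points of angle $2\pi$ are allowed. The sum of the cone angles is written $2\pi d$. For each $d\geq 1$ there is one hyperelliptic component $\CCC^{hyp}(d)$. The first four are $\HHH(0)$, $\HHH(0,0)$, $\HHH(2)$ and $\HHH(1,1)$.

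For a saddle connection $e$, let $x(e)$ and $y(e)$ be the absolute values of the real and imaginary parts of its holonomy. We call them its \emph{width} and \emph{height}, and we set $Q(e)=x(e)y(e)$. Let $g_t=\operatorname{diag}(e^t,e^{-t})$ and let $\sys(X)$ be the length of a shortest saddle connection. The \emph{Lagrange value} and the \emph{Markov value} of $X$ are
\[
L(X)=\limsup_{t\to+\infty}\frac{2\area(X)}{\sys(g_tX)^2},
\qquad
\mu(X)=\sup_{t\in\RR}\frac{2\area(X)}{\sys(g_tX)^2}=\frac{\area(X)}{\inf_eQ(e)}.
\]
The \emph{Lagrange spectrum} $\LLL(\CCC)$ of a component $\CCC$ of a stratum is the set of finite values of $L$ on $\CCC$. It is a closed set~\cite{HMU}, and $\LLL(\HHH(0))$ is the classical spectrum.

The vectors $v_n=((-\phi)^{-n},\phi^n)$ satisfy $v_{n+1}=v_n+v_{n-1}$. They span a lattice $\Lambda$ of covolume $\sqrt5$ on which $Q(mv_0+nv_1)=|m^2+mn-n^2|$.

\begin{definition}[golden surface]
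A surface is \emph{golden} if, up to the action of a diagonal matrix, it is a cover of $\RR^2/\Lambda$ whose set of singularities is the preimage of the origin.
\end{definition}

A golden surface has $L=\mu=d\sqrt5$, and this is the minimum of the spectrum~\cite{BD}. Our main result describes the spectrum of hyperelliptic components up to its first accumulation point.

\begin{theorem}\label{thm:hyp}
Let $d\geq2$. Every $X\in\CCC^{hyp}(d)$ with $\mu(X)<d\sqrt5+1$ is golden. Moreover
\[
\LLL(\CCC^{hyp}(d))\cap(-\infty,d\sqrt5+1]=\{d\sqrt5,\ d\sqrt5+1\},
\]
and $d\sqrt5+1$ is an accumulation point of $\LLL(\CCC^{hyp}(d))$.
\end{theorem}

The next two results hold in any component $\CCC$ of any stratum, with total angle $2\pi d$.

\begin{theorem}\label{thm:gap}
Every $X\in\CCC$ with $\mu(X)<d\sqrt5+\sqrt8-\sqrt5$ is golden. In particular, $\LLL(\CCC)$ has no point other than $d\sqrt5$ below this bound.
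\end{theorem}

\begin{theorem}\label{thm:acc}
The numbers $d\sqrt5$ and $d\sqrt5+1$ belong to $\LLL(\CCC)$. The latter is the limit of a decreasing sequence of Lagrange values of closed Teichm\"uller geodesics in $\CCC$.
\end{theorem}

The torus shows that the constant $\sqrt8-\sqrt5=0.592\ldots$ cannot be improved uniformly. For a non-hyperelliptic component, these theorems place the infimum of $\LLL(\CCC)\setminus\{d\sqrt5\}$ between $d\sqrt5+\sqrt8-\sqrt5$ and $d\sqrt5+1$. We do not determine it exactly in that case.

\paragraph{Staircase moves and area.}
In~\cite{DU}, continued fractions are generalized by \emph{staircase moves}, which are simultaneous diagonal changes along a cylinder. On a golden surface, left and right moves alternate everywhere. The analogue of a digit $2$ is a repeated move in one staircase. If $X$ is scaled so that $\inf Q=1$, then $\mu(X)$ is its area, and each repetition needs a definite amount of extra area. In a hyperelliptic component, an extra area less than $1$ only allows repetitions in staircases made of one quadrilateral. Such a repetition costs exactly $1$ when it is isolated. Nearby repetitions may make it cheaper, but we show that they deform the rest of the surface at a cost larger than the saving.

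\subsection{Applications}\label{subsec:applications}
\paragraph{Interval exchanges.}
Let $f$ be an interval exchange of $[0,1]$ which satisfies Keane's condition, and let $\mathcal E_n(f)$ be the length of the shortest interval cut out by the discontinuities of $f^n$. By an identity of Vorobets~\cite{Vo}, see~\cite{HMU,BD}, $\limsup 1/(n\mathcal E_n(f))$ is the Lagrange value of a suspension of $f$. The permutation which reverses $d+1$ intervals has its suspensions in $\CCC^{hyp}(d)$. Theorem~\ref{thm:hyp} therefore gives the following.

\begin{corollary}
If $f$ reverses the order of $d+1\geq3$ intervals and satisfies Keane's condition, then $\liminf n\mathcal E_n(f)$ is either equal to $1/(d\sqrt5)$ or at most $1/(d\sqrt5+1)$. The second constant is optimal.
\end{corollary}

\paragraph{Systoles.}
Golden surfaces of area one form finitely many closed geodesics. Theorems~\ref{thm:hyp} and~\ref{thm:acc} thus locate the height at which infinitely many geodesics appear.

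\begin{corollary}
Let $d\geq2$ and $s>0$. The set of area one surfaces in $\CCC^{hyp}(d)$ with $\sys^2\geq s$ contains finitely many Teichm\"uller geodesics if $s>2/(d\sqrt5+1)$, and infinitely many closed ones if $s<2/(d\sqrt5+1)$.
\end{corollary}

\subsection{Comparison with other results in the literature}\label{subsec:comparison}
Lagrange spectra of invariant loci were introduced by Hubert, Marchese and Ulcigrai~\cite{HMU}, who proved that they are closed and that loci containing a square-tiled surface have a Hall ray. Hall rays for Veech surfaces were obtained in~\cite{AMU}. For three interval exchanges, which correspond to $d=2$, Ferenczi~\cite{Fe} found the minimum $2\sqrt5$.

The closest earlier work is that of Boshernitzan and Delecroix~\cite{BD}. They identified the minimum $d\sqrt5$ and proved that it is isolated, with a gap of length at least $\epsilon_0/d$ for some $\epsilon_0>0$. The lower bound $\sqrt5/2$ for the area of a triangle, from which we start, is theirs. Theorems~\ref{thm:gap} and~\ref{thm:acc} show that the gap neither shrinks nor grows with $d$. To our knowledge, the second value and the first accumulation point were not known in any stratum of genus at least two. For one Teichm\"uller curve in $\HHH(2)$, Hubert, Leli\`evre, Marchese and Ulcigrai~\cite{HLMU} had found an isolated minimum which is not followed by a Markov-like discrete part.

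Staircase moves are the geometric form, due to Delecroix and Ulcigrai~\cite{DU}, of the induction of Ferenczi and Zamboni~\cite{FZ}. In~\cite{DU} they are used to compute $L(X)$ for a given surface, and the shape of the spectrum is not studied. We take from that paper the moves, their relation with best approximations, and the tree associated with a surface in a hyperelliptic component. In other components we use the veering triangulations of Agol~\cite{Ag} and Gu\'eritaud~\cite{Gu}. Our two kinds of flips correspond to the hinge and non-hinge tetrahedra of~\cite{FG}.

\subsection{Structure of the paper}
Section~\ref{sec:area} contains the area estimates and introduces layerings, which are sequences of alternating staircase moves. Theorem~\ref{thm:gap} is proved in \S\ref{sec:gap}. In \S\ref{sec:defects} we estimate the cost of a repeated move and prove Theorem~\ref{thm:acc}. Theorem~\ref{thm:hyp} is proved in \S\ref{sec:hyp}.

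\section{Diagonal changes and area}\label{sec:area}
We first reduce the problem to Markov values and estimate the area of triangles (\S\ref{subsec:triangles}) and of quadrilaterals (\S\ref{subsec:flips}). In \S\ref{subsec:layerings} we organize diagonal changes into layers.

\subsection{Triangles}\label{subsec:triangles}
\begin{lemma}\label{lem:reduction}
Every element of $\LLL(\CCC)$ is the Markov value of a surface in $\CCC$.
\end{lemma}
\begin{proof}
Choose times $t_j\to\infty$ which realize the upper limit defining $L(X)$. The systole of $g_{t_j}X$ is bounded below, so a subsequence converges to some $X'\in\CCC$. By continuity, $2\area(X')/\sys(g_tX')^2\leq L(X)$ for all $t$, with equality at $t=0$.
\end{proof}

\begin{notation}
From now on $\mu(X)<\infty$ and $X$ is scaled so that $\inf Q=1$. The \emph{excess} of $X$ is $E=\area(X)-d\sqrt5=\mu(X)-d\sqrt5$. The symbol $\hsum$ denotes \emph{half} of a sum over triangles.
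\end{notation}

The surface $X$ has no horizontal or vertical saddle connection. It therefore has a \emph{veering triangulation}~\cite{Gu}, that is, a triangulation by saddle connections in which no triangle has three slopes of the same sign. There are $2d$ triangles. Each one has a vertex at a corner of its bounding rectangle and its other vertices on the two far sides. The two sides issued from the corner have slopes of the same sign. We call them the \emph{wide side} $e^-$ and the \emph{tall side} $e^+$, and we call the third side the \emph{base} $p$. We write $T=(e^-,p,e^+)$. The names are chosen so that
\[
x(e^-)=x(e^+)+x(p),\qquad y(e^+)=y(e^-)+y(p).
\]
Set $\alpha=y(e^-)/y(p)$ and $\beta=x(e^+)/x(p)$. Twice the area of $T$ is $\Delta=Q(p)(1+\alpha+\beta)$. We set $\epsilon=\Delta-\sqrt5$, so that $E=\hsum\epsilon$. Finally, let $\ell=\log\phi$ and $t(e)=\frac12\log(y(e)/x(e))$.

\begin{lemma}[area of a triangle]\label{lem:triangle}
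Every triangle satisfies $\epsilon\geq0$ and the following.
\begin{itemize}
\item[(i)] $\Delta\geq\alpha+1/\alpha$, and $\Delta\geq2\sqrt{Q(e)}$ for each side $e$.
\item[(ii)] $|\log(\phi\alpha)|\leq\phi^2\epsilon$.
\item[(iii)] $y(p)/y(e^+)-\phi^{-1}\leq\phi^{-3}\epsilon$.
\item[(iv)] The numbers $t(e^-)+\ell$, $t(p)$ and $t(e^+)-\ell$ lie in an interval of length $\frac32\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $Q(e^-)=Q(p)\alpha(1+\beta)$ and $Q(e^+)=Q(p)\beta(1+\alpha)$. Hence
\[
\Delta=Q(p)\,\alpha+\frac{Q(e^-)}{\alpha}=Q(p)(1+\alpha)+\frac{Q(e^+)}{1+\alpha},
\]
which gives (i). If $\alpha\leq\phi^{-1}$, the first expression is at least $2\cosh\log\alpha\geq\sqrt5+|\log(\phi\alpha)|$. If $\alpha\geq\phi^{-1}$, the second is at least $\sqrt5+\phi^{-2}(\phi\alpha-1)$. Both bounds are tangent line inequalities for convex functions. They prove (ii) and $\epsilon\geq0$.

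For (iii), put $\rho=y(p)/y(e^+)$. Then $\alpha+1/\alpha=1/(\rho(1-\rho))-2$. This convex function of $\rho$ has value $\sqrt5$ and derivative $\phi^3$ at $\phi^{-1}$.

For (iv), put $s_1=t(p)-t(e^-)$, $s_2=t(e^+)-t(p)$ and $s=s_1+s_2$. Then $e^{2s_1}=(1+\beta)/\alpha$ and $e^{2s_2}=(1+\alpha)/\beta$, so
\[
2\cosh s_1=\frac{\Delta}{\sqrt{Q(p)Q(e^-)}},\qquad
2\cosh s_2=\frac{\Delta}{\sqrt{Q(p)Q(e^+)}},\qquad
2\sinh s=\frac{\Delta}{\sqrt{Q(e^-)Q(e^+)}}.
\]
All three are at most $\Delta$. By convexity, $s_1,s_2\leq\ell+\epsilon$ and $s\leq2\ell+\epsilon/3$. Since $\alpha+\beta\leq\Delta-1$, convexity also gives
\[
s=\tfrac12\log\Bigl(1+\frac1\alpha\Bigr)+\tfrac12\log\Bigl(1+\frac1\beta\Bigr)\geq\log\frac{\Delta+1}{\Delta-1}\geq2\ell-\frac\epsilon2 .
\]
Subtracting, we get $s_1,s_2\geq\ell-\frac32\epsilon$.
\end{proof}

\subsection{Switching and repeating flips}\label{subsec:flips}
Suppose that $e$ is the wide side of both adjacent triangles $(e,p,u)$ and $(e,p',u')$. Their union is a convex quadrilateral whose sides have alternating slopes, that is, an admissible quadrilateral in the sense of~\cite{DU}. The \emph{flip} of $e$ replaces it by the other diagonal $e'$, which is narrower and has height $y(p)+y(u')=y(p')+y(u)$. The new triangulation is veering. There are two cases.
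\begin{itemize}
\item If $x(u)<x(p')$, the flip is \emph{switching}. The slopes of $e$ and $e'$ have opposite signs, the new triangles are $(p,u',e')$ and $(p',u,e')$, and the quadrilateral has area $\frac12(x(e)y(e')+x(e')y(e))$.
\item If $x(u)>x(p')$, the flip is \emph{repeating}. The slopes of $e$ and $e'$ have the same sign, the new triangles are $(u,p',e')$ and $(u',p,e')$, and the area is $\frac12(x(e)y(e')-x(e')y(e))$.
\end{itemize}
Symmetrically, an edge which is tall on both sides can be flipped backwards. If $u=u'$, the two triangles fill a cylinder, which we call a \emph{simple cylinder}, and $p,p'$ have the same holonomy.

\begin{lemma}[cost of a repetition]\label{lem:repeat}
The quadrilateral of a repeating flip has area at least $\sqrt8$.
\end{lemma}
\begin{proof}
Put $W=x(p)+x(p')$ and $H=y(p)+y(p')$. By Cauchy--Schwarz, $A=WH\geq4$. We have $x(e)=W+x(e')$ and $y(e')=H+y(e)$. Twice the area is thus $A+\sigma$, where $\sigma=Wy(e)+Hx(e')$. Now
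\[
2\leq Q(e)+Q(e')=\sigma+2x(e')y(e)\leq\sigma+\frac{\sigma^2}{2A},
\]
so that $(A+\sigma)^2\geq A^2+4A\geq32$.
\end{proof}

\subsection{Layerings}\label{subsec:layerings}
\begin{definition}[layering]
A \emph{layering} of $X$ is a sequence $(\TTT_n)_{n\in\ZZ}$ of veering triangulations in which $\TTT_{n+1}$ is obtained from $\TTT_n$ in two stages. First one performs finitely many repeating flips in simple cylinders. Then one performs switching flips which involve every triangle exactly once. A simple cylinder in which repeating flips occur is a \emph{defect} of layer $n$.
\end{definition}

For a triangle of $\TTT_n$, let $a-1$ be the number of repeating flips that it undergoes. In a defect we use the name \emph{tall side}, and the symbols $e^+$ and $\beta$, for the tall side obtained after these flips. If $\mathcal E_n$ now denotes the set of bases in $\TTT_n$, each triangle of $\TTT_n$ has $e^\pm\in\mathcal E_{n\pm1}$ and
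\begin{equation}\label{eq:rec}
y(e^+)=y(e^-)+a\,y(p),\qquad x(e^-)=x(e^+)+a\,x(p),\qquad\Delta=Q(p)(a+\alpha+\beta).
\end{equation}
Each edge of $\mathcal E_n$ is twice a tall side, twice a base and twice a wide side. From
\[
(a+\alpha+\beta)^2=a^2+2\alpha(a+\beta)+2\beta(a+\alpha)+(\alpha-\beta)^2
\]
and $Q(e^\pm)\geq1$ we get
\begin{equation}\label{eq:a}
\Delta\geq\sqrt{a^2+4}.
\end{equation}
Exchanging the two axes reverses the order of the layers and exchanges $\alpha$ with $\beta$.

\begin{remark}
The edges of $\mathcal E_n\cup \mathcal E_{n+1}$ are the sides of a quadrangulation. One passes to the next quadrangulation by a staircase move in every left staircase or in every right staircase, according to the parity of $n$. A defect is a staircase with one quadrilateral in which the move is made $a$ times.
\end{remark}

Let $\nu(T,e)$ be $-1$, $0$ or $1$ when $e$ is respectively the wide side, the base or the tall side of $T$. A \emph{grading} of a veering triangulation is an integer function $n(T)$ such that $n(T)+\nu(T,e)$ takes the same value on both sides of each edge $e$.

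\begin{lemma}\label{lem:grading}
Suppose that a veering triangulation has a grading, and that all repeating flips met in the procedure below take place in simple cylinders. Then $X$ has a layering.
\end{lemma}
\begin{proof}
If $n(T)$ is minimal, the wide side of $T$ is wide in the adjacent triangle, which has the same grade. Flip all such edges. The result is graded if we raise the grade by one in each switching flip and keep it in each repeating flip. In a simple cylinder, each repeating flip decreases the width of the wide side by $x(p)$, so there are finitely many of them in a row. Iterating, we reach triangulations of constant grade $n$ for all large $n$. The symmetric procedure extends the sequence backwards.
\end{proof}

For $e\in \mathcal E_n$, set $\hat y(e)=\phi^{-n}y(e)$ and $\hat x(e)=\phi^nx(e)$. In a triangle which is not in a defect,
\begin{equation}\label{eq:average}
\hat y(e^+)=\phi^{-1}\hat y(p)+\phi^{-2}\hat y(e^-),\qquad\text{where }\phi^{-1}+\phi^{-2}=1.
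\end{equation}
In a defect the left-hand side is larger. Thus \emph{the minimum of $\hat y$ on $\mathcal E_{n-1}\cup \mathcal E_n$ is non-decreasing in $n$}. We refer to this fact, and to its analogue for $\hat x$, as the minimum principle.

\begin{lemma}\label{lem:golden}
In a layering without defects, every bounded real solution of~\eqref{eq:average} on all layers is constant, and $X$ is golden.
\end{lemma}
\begin{proof}
Let $V_n=\sum_{\mathcal E_n}\hat y^2+\phi^{-2}\sum_{\mathcal E_{n-1}}\hat y^2$. By~\eqref{eq:average},
\[
V_n-V_{n+1}=\phi^{-3}\hsum_{\TTT_n}\bigl(\hat y(p)-\hat y(e^-)\bigr)^2.
\]
As $V_n$ is bounded and monotone, this tends to $0$ when $n\to-\infty$. Since $X$ is connected, so does the oscillation of $\hat y$ on the edges of $\TTT_n$. This oscillation is non-increasing in $n$, hence zero.

The sum $\sum_{\mathcal E_n}\hat y+\phi^{-2}\sum_{\mathcal E_{n-1}}\hat y$ is independent of $n$, so positive solutions are bounded. Therefore $\hat y$ and $\hat x$ are constant on $X$. Up to a diagonal matrix, all edges of $\mathcal E_n$ then have holonomy $\pm v_n$, so $X$ is golden.
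\end{proof}

\section{The first gap, proof of Theorem~\ref{thm:gap}}\label{sec:gap}
Lemma~\ref{lem:repeat} deals with surfaces that have a repeating flip. In the absence of such flips, the obstruction to a grading is a cohomology class, and we show that this class also costs area.

\begin{lemma}\label{lem:class}
Suppose that no veering triangulation of $X$ has a repeating flip, and that $E<\frac43\log\phi$. Then the veering triangulations of $X$ have gradings.
\end{lemma}
\begin{proof}
Fix a veering triangulation. For a loop in $X\setminus\Sigma$ transverse to the edges, add the quantities $\nu(T,e_{\rm out})-\nu(T,e_{\rm in})$ over the triangles that it crosses. This defines a class $\xi\in H^1(X\setminus\Sigma;\ZZ)$, which vanishes if and only if there is a grading. The class $\xi$ is even, because the parity of $\nu$ changes exactly when the sign of the slope does. It is unchanged by a switching flip, which lowers $\nu$ by one on all four sides of the quadrilateral. Assume that $\xi\neq0$.

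Let $w(e)\in\RR/2\ell\ZZ$ be $t(e)$ if $e$ has positive slope and $t(e)-\ell$ otherwise. In each triangle $T$, the numbers $t(e)-\ell\,\nu(T,e)$ are lifts of the three values of $w$, up to a common multiple of $\ell$. By Lemma~\ref{lem:triangle}(iv), these lifts span an interval $I_T$ of length at most $\frac32\epsilon(T)$. Following the lifts along a loop, we see that $w$ winds around the circle according to the class $-\xi/2$.

Take a generic $c\in\RR/2\ell\ZZ$, and let $m(c)$ be the total number of lifts of $c$ in the intervals $I_T$. Each such lift separates one side of $T$ from the other two. A loop crosses the level $c$ in $T$ exactly when it enters or leaves $T$ through that side. Hence $\xi/2$ is dual, in $H_1(X,\Sigma;\ZZ)$, to a signed sum of $m(c)$ edges. Moreover
\[
\int m(c)\,dc=\sum_T|I_T|\leq3E<4\ell .
\]
So $m(c)\leq1$ for some $c$. As $\xi\ne0$, the class dual to $\xi/2$ is a single oriented edge. The same holds after any sequence of flips. In particular, all the triangulations so obtained have an edge of one fixed width $x_0>0$.

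Now flip repeatedly an edge of maximal width, which is necessarily wide on both sides. A flipped edge never reappears. All edges satisfy $Q\leq\area(X)^2$ by Lemma~\ref{lem:triangle}(i). Thus only finitely many of them have width between $x_0$ and the initial maximum. Eventually all widths are less than $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $E<\sqrt8-\sqrt5$. By Lemma~\ref{lem:repeat} and the inequality $\epsilon\geq0$, there is no repeating flip. Since $\frac43\log\phi=0.641\ldots>\sqrt8-\sqrt5$, Lemmas~\ref{lem:class} and~\ref{lem:grading} give a layering without defects. By Lemma~\ref{lem:golden}, $X$ is golden. The statement about $\LLL(\CCC)$ follows from Lemma~\ref{lem:reduction}.
\end{proof}

\section{Defects}\label{sec:defects}
In \S\ref{subsec:balance} we bound the amount by which a defect can cost less than $1$. In \S\ref{subsec:acc} we build closed geodesics with rare defects. The whole section applies to any stratum.

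\subsection{The cost of a defect}\label{subsec:balance}
We say that a layering is \emph{sparse} if all defects have $a=2$ and any two of them are at least three layers apart. Throughout \S\ref{subsec:balance} the layering is sparse.

Consider a defect $C$ in layer $0$, with base $p$ and parameters $\alpha,\beta$. Undoing or performing the switching flip inside $C$ shows that $C$ is also a union of two triangles in $\TTT_{-1}$ and in $\TTT_1$. In units of $y(p)$, the heights of the wide side, base and tall side of these triangles are
\begin{equation}\label{eq:cyl}
(1-\alpha,\ \alpha,\ 1)\ \text{ in }\TTT_{-1},\qquad(1,\ 2+\alpha,\ 3+\alpha)\ \text{ in }\TTT_1.
\end{equation}
Let $E'=\hsum\epsilon$, the sum being over the triangles outside $C$. Its value is the same in the three layers. Define the \emph{savings} of $C$ by $\eta^-=\phi^{-1}-\alpha$ and $\eta^+=\phi^{-1}-\beta$. Since $Q(p)\geq1$, formula~\eqref{eq:rec} gives
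\begin{equation}\label{eq:cost}
E\geq1+E'-\eta^--\eta^+ .
\end{equation}

To control $\eta^-$, we introduce a linear measure of the distance of a triangle from the golden shape:
\[
h(T)=y(e^-)-\phi^{-1}y(p),\qquad\tau_n=\hsum_{\TTT_n}h .
\]
Let $T=(e,p,u)$ and $(e,p',u')$ be triangles of $\TTT_n$. Let $U$ and $U'$ be the triangles of $\TTT_{n+1}$ that replace them, with wide sides $p,p'$ and bases $u',u$ respectively. Using $y(u)-y(p)=y(u')-y(p')$ and~\eqref{eq:rec}, we find
\begin{equation}\label{eq:h}
h(T)+(a-1)y(p)=-h(U)-\phi^{-1}h(U').
\end{equation}
Summing, we get $\tau_{n+1}=-\phi^{-1}(\tau_n+y(p_n))$ if layer $n$ has a defect with base $p_n$, and $\tau_{n+1}=-\phi^{-1}\tau_n$ otherwise. Heights are bounded as $n\to-\infty$, so
\begin{equation}\label{eq:tau}
\tau_0=\sum_{N}(-\phi^{-1})^N\,y(p_{-N}),
\end{equation}
where $N>0$ runs over the integers for which layer $-N$ has a defect.

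Write $h_\pm=\max(\pm h,0)$. If layer $n$ has no defect, \eqref{eq:h} also gives
\begin{equation}\label{eq:mass}
\hsum_{\TTT_n}h_\pm\leq\phi\,\hsum_{\TTT_{n+1}}h_\mp .
\end{equation}

\begin{lemma}[balance]\label{lem:balance}
Let $C$ be a defect in layer $0$ and measure heights in units of $y(p)$. Suppose that $y\leq r$ on $\mathcal E_0$. Let $M=\phi^{-1}\hsum h_-$, summed over the triangles of $\TTT_{-1}$ outside $C$. Then
\[
\eta^-\leq M-\tau_0\qquad\text{and}\qquad M\leq r\phi^{-3}E'.
\]
\end{lemma}
\begin{proof}
A triangle of $\TTT_{-1}$ with base $b$ and tall side $u\in\mathcal E_0$ has $-\phi^{-1}h=y(b)-\phi^{-1}y(u)$. By Lemma~\ref{lem:triangle}(iii) this is at most $r\phi^{-3}\epsilon$, which proves the second inequality. For the two triangles of $C$ it equals $-\eta^-$, by~\eqref{eq:cyl}. Hence $\tau_0=-\phi^{-1}\tau_{-1}\leq-\eta^-+M$.
\end{proof}

\subsection{Closed geodesics with rare defects, proof of Theorem~\ref{thm:acc}}\label{subsec:acc}
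\begin{proof}[Proof of Theorem~\ref{thm:acc}]
The component $\CCC$ contains a surface made of one horizontal cylinder with all singularities on its boundary~\cite{KZ,Zo}. Give unit length to its $d$ horizontal saddle connections and to its height. Choose the twist so that the two copies of one saddle connection face each other. The result is tiled by $d$ squares, one of which closes up into a cylinder. A linear map turns it into a golden surface $X_0\in\CCC$, with this cylinder in the direction $v_0$.

The saddle connections with holonomy $v_n$ form the sets $\mathcal E_n$ of a layering of $X_0$ without defects, and $\TTT_0$ contains a simple cylinder. The map $v_n\mapsto v_{n+2}$ preserves $\Lambda$, and $\RR^2/\Lambda$ has finitely many covers of degree $d$ branched only over the origin. So the layering has an even period $P$. In particular $d\sqrt5=L(X_0)\in\LLL(\CCC)$.

The shift by $P$ layers acts linearly on the solutions of~\eqref{eq:average} in the layers $n\geq-1$, and it does not increase the supremum norm. An eigenvalue of modulus one gives a bounded solution on all layers, which is constant by Lemma~\ref{lem:golden}. The powers of the shift therefore converge to the projection onto constants, which is given by the conserved sum in the proof of that lemma. So a non-zero non-negative solution becomes constant up to a factor $1+o(1)$, uniformly in the solution. The same holds for widths, in the backward direction.

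Now set $a=2$ in the simple cylinder in each layer of $kP\ZZ$, with $k$ large. The relations~\eqref{eq:rec} for heights can be solved forwards, since the two expressions for the new diagonal agree at each flip. Their period map preserves the cone of non-negative solutions. It thus has an eigenvector in this cone, which is positive by the previous paragraph. We choose widths in the same way. Gluing the triangles of $\TTT_1$ with these heights and widths gives a surface $X_k$ with a periodic sparse layering. Linear interpolation of heights and widths joins $X_k$ to $X_0$, so $X_k\in\CCC$. By periodicity $X_k$ lies on a closed geodesic, and $L(X_k)=\mu(X_k)$.

The edges that appear in the layering are all the best approximations of $X_k$. This is~\cite[Theorem~4.1]{DU}, whose proof needs hyperellipticity only to ensure that the staircase moves exist and change every wedge; see also~\cite{Gu,MT} for general strata. Any other saddle connection is both wider and taller than some best approximation. Hence $\inf Q$ can be computed on these edges.

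Let $p$ be a base of the defect in layer $0$ and let $k\to\infty$. Up to factors $1+o(1)$, the function $\hat y$ is constant on the layers from $-kP/2$ to $0$, and $\hat x$ is constant on the layers from $0$ to $kP/2$. It follows from~\eqref{eq:rec} in layer $0$ that
\[
\area(X_k)=(d\sqrt5+1+o(1))\,Q(p).
\]
By the minimum principle, $\hat y\geq(1-o(1))\hat y(p)$ on all later layers and $\hat x\geq(1-o(1))\hat x(p)$ on all earlier ones. So $Q\geq(1-o(1))Q(p)$ on $\mathcal E_n$ for $|n|\leq kP/2$. The remaining edge inside the defect has $Q=(1+\alpha)(1+\beta)Q(p)$. By periodicity, $\mu(X_k)\to d\sqrt5+1$. Since $\LLL(\CCC)$ is closed, it contains this limit.

Finally, all distances between defects are even, so $\tau_0>0$ by~\eqref{eq:tau}. Lemma~\ref{lem:balance} applies with $r=1+o(1)$, and $\phi^{-3}<\frac12$. For large $k$ we get $\eta^-<E'/2$, and symmetrically $\eta^+<E'/2$. By~\eqref{eq:cost}, $\mu(X_k)>d\sqrt5+1$. A subsequence of these values is therefore decreasing.
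\end{proof}

\section{Hyperelliptic components}\label{sec:hyp}
In this section $X\in\CCC^{hyp}(d)$ with $d\geq2$, and we assume that $E<1$. We show in \S\ref{subsec:structure} that $X$ has a sparse layering, and in \S\ref{subsec:spacing} that its defects are at least four layers apart. In \S\ref{subsec:end} we prove that there are no defects at all. We will often use that
\begin{equation}\label{eq:two}
2(\sqrt8-\sqrt5)>1 .
\end{equation}

\subsection{Existence of a sparse layering}\label{subsec:structure}
Let $\iota$ be the hyperelliptic involution. The surface $X$ has a quadrangulation, which is invariant under $\iota$~\cite[Theorem~1.8 and Lemma~3.2]{DU}. Cutting each quadrilateral along its wide diagonal gives an invariant veering triangulation.

In any invariant triangulation, the triangles come in $d$ congruent pairs $\{T,\iota T\}$, which we call \emph{tiles}. The area of a tile is $\Delta$, and $\hsum$ is the ordinary sum over tiles. An edge is \emph{folded} if it is fixed by $\iota$. Joining two tiles when they share an edge that is not folded, we obtain a tree~\cite[Lemma~3.4]{DU}. From now on we identify each edge with its image under $\iota$.

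\begin{lemma}\label{lem:structure}
The surface $X$ has an invariant sparse layering. Each defect is a tile whose wide and tall sides are folded and whose base is not.
\end{lemma}
\begin{proof}
Consider a repeating flip of an edge $e$ in an invariant triangulation. If $e$ is not folded, there are two disjoint quadrilaterals of area at least $\sqrt8$, which is excluded by~\eqref{eq:two}. So $e$ is folded and the quadrilateral is a parallelogram. In the notation of \S\ref{subsec:flips}, the parallelogram law gives $2Q(u)=Q(e)+Q(e')+2Q(p)\geq4$. If $u$ were not folded, it would belong to a second tile, of area at least $\sqrt8$ by Lemma~\ref{lem:triangle}(i). This is excluded as well. Thus $u$ is folded and the flip takes place in a simple cylinder. The base is not folded, because the tree is connected and $d\geq2$.

Since the tiles form a tree, there is an invariant grading. The procedure of Lemma~\ref{lem:grading} commutes with $\iota$, so it yields an invariant layering. By~\eqref{eq:a}, each defect has area at least $\sqrt8$, and it has $a=2$ because $\sqrt{13}>\sqrt5+1$.

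A defect of layer $n$ occupies one tile in each of the layers $n-1$, $n$ and $n+1$. The only side of this tile which is not folded is respectively the tall side, the base and the wide side. Two defects at distance at most two would thus occupy distinct tiles of a common layer, contrary to~\eqref{eq:two}.
\end{proof}

If there is no defect, $X$ is golden by Lemma~\ref{lem:golden}. \emph{We assume from now on that there is a defect, and we look for a contradiction.} Let $\eta$ be the supremum of the savings $\eta^-$ and $\eta^+$ over all defects. By~\eqref{eq:cost}, we have $\eta>0$ and
\begin{equation}\label{eq:Eprime}
E'\leq2\eta\qquad\text{for every defect.}
\end{equation}
Exchanging the axes preserves all our assumptions. An upper bound on $\eta^-$ in terms of $\eta$, valid for all defects, is therefore an upper bound on $\eta$.

\subsection{Spacing of defects}\label{subsec:spacing}
Consider a defect in layer $0$, with base $p$. In $\TTT_{-1}$, the edge $p$ is the tall side of the tile $C$ of the defect and of a second tile $B$. These tiles are obtained by a switching flip from two tiles $T_1,T_2$ of $\TTT_{-2}$, which share a wide side $f$ that is not folded. The tile $T_1$ has the wide side of $C$ as its base and the base of $B$ as its tall side. The tile $T_2$ has the wide side of $B$ as its base and the base of $C$ as its tall side. With $K=2\sqrt5+1=5.4721\ldots$ we have
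\begin{equation}\label{eq:K}
\sqrt8+\sqrt5\leq\Delta(C)+\Delta(B)=\Delta(T_1)+\Delta(T_2)\leq K.
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $\eta<0.11$.
\end{lemma}
\begin{proof}
Measure heights in units of $y(p)$ and let $\rho$ be the height of the base of $B$. By~\eqref{eq:cyl}, the bases of $T_1$ and $T_2$ have heights $1-\alpha$ and $1-\rho$, and $f$ has height $z=\alpha+\rho-1$. Lemma~\ref{lem:triangle}(i) and~\eqref{eq:K} give
\[
K\geq\frac{1-\alpha}{z}+\frac{z}{1-\alpha}+\frac{1-\rho}{z}+\frac{z}{1-\rho}\geq\frac{1-z}{z}+\frac{4z}{1-z}.
\]
Hence $(1-z)/z\leq\frac12(K+\sqrt{K^2-16})<4.604$, and $z>0.1784$. By Lemma~\ref{lem:triangle}(iii) applied to $B$, and by~\eqref{eq:Eprime},
\[
\eta^-=(2\phi^{-1}-1-z)+(\rho-\phi^{-1})\leq0.058+2\phi^{-3}\eta .
\]
Since $2\phi^{-3}<0.4722$, we get $\eta\leq0.058/0.5278<0.11$.
\end{proof}

\begin{lemma}\label{lem:three}
Any two defects are at least four layers apart.
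\end{lemma}
\begin{proof}
Suppose that there are defects in layers $-3$ and $0$. The first one occupies a tile $C'$ of $\TTT_{-2}$. By~\eqref{eq:K} and~\eqref{eq:two}, $C'$ is one of $T_1,T_2$. Call the other one $T$. The base of the first defect is then $f$.

Measure heights in units of $y(f)$ and widths in units of $x(p)$, so that $Q=\lambda xy$ for some $\lambda>0$. Let $\alpha'$ be the parameter $\alpha$ of the first defect and $\beta$ the parameter $\beta$ of the second. Both exceed $\frac12$, by Lemma~\ref{lem:apriori}. Let $b$ be the height of the base of $T$, and $c$ the width of the base of $B$. By~\eqref{eq:cyl} and its analogue for widths, the height of $p$ and the width of $f$ are
\[
H=3+\alpha'+b,\qquad W=3+\beta+c .
\]
The area formula for a switching flip and~\eqref{eq:K} give $\lambda(HW+1)\leq K$. As $Q(p)=\lambda H\geq1$ and $Q(f)=\lambda W\geq1$, we deduce $W+1/H\leq K$ and $H+1/W\leq K$. Hence $H,W\leq K-1/K<5.29$.

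If $T=T_2$, its base is the wide side of $B$ and has $Q=\lambda b(1+c)$. If $T=T_1$, its tall side is the base of $B$ and has $Q=\lambda(1+b)c$. Now $b<H-3.5$, $c<W-3.5$ and $\lambda<K/(HW)$. In both cases this edge satisfies
\[
Q<K\Bigl(1-\frac{3.5}{5.29}\Bigr)\Bigl(1-\frac{2.5}{5.29}\Bigr)<0.98,
\]
which is impossible.
\end{proof}

\subsection{Absence of defects, proof of Theorem~\ref{thm:hyp}}\label{subsec:end}
Set $r=\exp(2\phi^2\eta)$. We first compare heights across the surface.

\begin{lemma}\label{lem:heights}
Let $p$ be the base of a defect in layer $n$. Then $\hat y\leq r\,\hat y(p)$ on $\mathcal E_n$, and $\hat y\geq\hat y(p)/r$ on $\mathcal E_m$ for all $m\geq n$.
\end{lemma}
\begin{proof}
In a tile which is not a defect, $\hat y(e^-)/\hat y(p)=\phi\alpha$, and $\hat y(e^+)$ lies between $\hat y(e^-)$ and $\hat y(p)$ by~\eqref{eq:average}. By Lemma~\ref{lem:triangle}(ii), the values of $\log\hat y$ on its sides differ by at most $\phi^2\epsilon$.

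In $\TTT_{n+1}$ the tile of the given defect is a leaf of the tree, attached along $p$. Following paths in the tree and using~\eqref{eq:Eprime}, we find that $\hat y/\hat y(p)\in[1/r,r]$ on the sides of all other tiles. This covers $\mathcal E_n\cup\mathcal E_{n+1}$, except for the base of the leaf. There $\hat y/\hat y(p)=(2+\alpha)/\phi>1$. The minimum principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We keep the assumptions above. Take any defect, call its layer $0$ and measure heights in units of its base. By Lemma~\ref{lem:heights}, a defect in layer $-N$ has $y(p_{-N})\leq r\phi^{-N}$. By Lemma~\ref{lem:balance} and~\eqref{eq:Eprime},
\begin{equation}\label{eq:key}
\eta^-\leq M-\tau_0,\qquad M\leq2\phi^{-3}r\eta .
\end{equation}

\smallskip\noindent\emph{Step 1: the savings are small.}
The negative terms in~\eqref{eq:tau} have $N$ odd. By Lemma~\ref{lem:three}, they have $N\geq5$ and are spaced by at least four. Therefore
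\[
-\tau_0\leq\frac{r\phi^{-10}}{1-\phi^{-8}}<0.0084\,r .
\]
Taking the supremum in~\eqref{eq:key}, we get
\[
\eta\leq e^{2\phi^2\eta}\,(2\phi^{-3}\eta+0.0084).
\]
The right-hand side is a convex function of $\eta$. It is less than $0.024$ at $\eta=0.025$, and less than $0.108$ at $\eta=0.11$. So the inequality fails on $[0.025,\,0.11]$. By Lemma~\ref{lem:apriori},
\[
\eta<0.025\qquad\text{and}\qquad r<1.14 .
\]

\smallskip\noindent\emph{Step 2: if $\eta^->0$, then $-\tau_0\leq0.76\,M$.}
If there is no earlier defect, then $\tau_0=0$. Otherwise, let the previous defect lie in layer $-N$, with parameter $\alpha'$ and base of height $y'$. Formula~\eqref{eq:tau} at that layer, with Lemmas~\ref{lem:three} and~\ref{lem:heights}, gives
\[
|\tau_{-N}|\leq\frac{r\phi^{-8}}{1-\phi^{-8}}\,y'<0.03\,y'.
\]
Moreover $\tau_0=(-\phi^{-1})^N(\tau_{-N}+y')$. If $N$ is even, then $\tau_0>0$ and we are done. If $N$ is odd, we have
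\begin{equation}\label{eq:upper}
-\tau_0\leq1.03\,\phi^{-N}y'.
\end{equation}

In this case we show that the previous defect also contributes to $M$. In $\TTT_{-N+1}$, its tile shares its wide side with another tile, whose base has height $by'$ for some $b>0$. By Lemma~\ref{lem:triangle}(i) and~\eqref{eq:Eprime}, $b+1/b\leq\sqrt5+2\eta$, and convexity gives $b\leq\phi+2\phi\eta$. By~\eqref{eq:cyl}, flipping the shared side produces a tile of $\TTT_{-N+2}$ with wide side of height $by'$ and base of height $(3+\alpha')y'$. As $\alpha'\geq\phi^{-1}-\eta$, this tile has
\[
h=\bigl(b-\phi^{-1}(3+\alpha')\bigr)y'\leq\bigl(-\phi^{-1}+(2\phi+\phi^{-1})\eta\bigr)y'<-0.52\,y'.
\]
Now apply~\eqref{eq:mass} an even number $N-3$ of times, to get
\[
\hsum_{\TTT_{-1}}h_-\geq0.52\,\phi^{3-N}y'.
\]
The tile of the defect of layer $0$ has $h=\phi\eta^->0$ in $\TTT_{-1}$, so it does not contribute to this sum. Hence $M\geq0.52\,\phi^{2-N}y'>1.36\,\phi^{-N}y'$. With~\eqref{eq:upper}, this proves Step 2.

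\smallskip\noindent\emph{Step 3: conclusion.}
By~\eqref{eq:key} and the previous steps, every defect satisfies
\[
\eta^-\leq1.76\times1.14\times2\phi^{-3}\,\eta<0.95\,\eta .
\]
The same bound holds for $\eta^+$. Thus $\eta\leq0.95\,\eta$, which contradicts $\eta>0$. So there is no defect, and $X$ is golden. This is the first statement of the theorem. The others follow from it, together with Lemma~\ref{lem:reduction} and Theorem~\ref{thm:acc}.
\end{proof}

\begin{remark}
The assumption $d\geq2$ enters through the fact that the base of a defect is not folded, so that there is a tile next to it. On the torus the defect fills the whole surface and consecutive layers can contain defects. This is what makes room for Markov's sequence.
\end{remark}

\end{document}
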